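\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{open}{Open Problem}
\newenvironment{proof}{\noindent {\bf Proof.}}{\hfill $\Box$\\}

\newcommand{\F}[1]{\mathbb{F}_{2^{#1}}}
\DeclareMathOperator{\NL}{NL}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{An Explicit Boolean Function Whose Second Order Nonlinearity Passes the $2^{2n/3}$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is a long-standing problem to construct Boolean functions that are far from all polynomials of low degree. For degree two, the best known distance for an explicit function of $n$ variables is $2^{n-1}-\Theta(2^{2n/3})$, given by Kolokotronis and Limniotis in 2011. The exponent $2/3$ is also the limit of any argument that only adds up bounds for quadratic character sums. We show that this limit can be passed: an explicit polynomial of degree five has second order nonlinearity at least $2^{n-1}-2^{0.6653n}$ for all large $n$. On the way we lower the exponents for third and fourth order nonlinearity from $7/8$ and $15/16$ to $5/6$ and $11/12$, and we determine the second order nonlinearity of the Bracken--Leander power mapping.
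\end{abstract}

\section{Introduction}

The distance from a Boolean function to the polynomials of degree at most $r$ measures its resistance to low degree approximation. The largest possible distance is the covering radius of a Reed--Muller code. Random functions come close to it, but finding explicit functions that do so is a basic open problem in cryptography and complexity theory, even for $r=2$ (see \cite{Car}, \cite{Gao}, \cite{VW}).

Throughout, $q=2^k$ and $K=\F{k}$. We write $\Tr$ for the absolute trace of the field in use and $\Tr^{sk}_k$ for the trace from $\F{sk}$ to $K$. A Boolean function is called quadratic if its algebraic degree is at most two. A family of functions is \emph{explicit} if it can be evaluated in deterministic polynomial time.

\begin{defn}
The correlation of $f:\mathbb{F}_2^n\rightarrow\mathbb{F}_2$ with degree $r$ is
$$\Cor_r(f)=\max_{\deg P\leq r}\ 2^{-n}\Big|\sum_{x}(-1)^{f(x)+P(x)}\Big|.$$
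\end{defn}

\begin{defn}
The $r$-th order nonlinearity of $f$ is its Hamming distance to the polynomials of degree at most $r$, that is,
$$\NL_r(f)=2^{n-1}(1-\Cor_r(f)).$$
\end{defn}

The correlation is unchanged by invertible linear substitutions and by adding variables on which $f$ does not depend.

We shall often use the following consequence of Dickson's normal form \cite[Ch.~15]{MS}. Let $Q$ be quadratic on $\mathbb{F}_2^N$, and let its polar form $Q(v+v')+Q(v)+Q(v')+Q(0)$ have a radical of dimension $d$. Then $N-d$ is even, and there are an affine subspace $S\subseteq\mathbb{F}_2^N$ of codimension $d$ and a quadratic function $Q^*$ on $\mathbb{F}_2^N$ such that
\begin{equation}\label{eqn:gauss}
2^{-N}\sum_{v}(-1)^{Q(v)+v\cdot\omega}=2^{(d-N)/2}\,(-1)^{Q^*(\omega)}\,1_S(\omega)
\end{equation}
for all $\omega$.

Parseval's identity gives $\Cor_2(f)\geq 2^{-n/2}$, and a random function has $\Cor_2(f)=O(n2^{-n/2})$. Most explicit bounds are obtained by taking derivatives. In this way Carlet \cite{Car} and Gao, Kan, Li, Xu and Wang \cite{Gao} reach $\Cor_r(f)=O(2^{-n/2^r})$. For large $r$ this has been superseded by the bound $2^{-\Omega(n/r^2)}$ of Chattopadhyay, Hatami, Lee, Lovett, Tal and Viola \cite{CHL}. For $r=2$ the record, as surveyed in \cite{Gao}, belongs to Kolokotronis and Limniotis \cite{KL}. Their cubic functions, of which $\Tr(xyz)$ on $K^3$ is an example, have $\Cor_2(f)=\Theta(2^{-n/3})$. We know of no later improvement.

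There is a reason for the exponent $1/3$. Suppose that $f$ becomes quadratic in $N$ variables whenever the other $n-N$ are fixed. Take a quadratic $P$ that agrees with $f$ on one such flat. Adding to $P$ each affine function that vanishes on the flat, and averaging, shows that $\Cor_2(f)\geq 2^{N-n}$. On the other hand, the factor $2^{(d-N)/2}$ in (\ref{eqn:gauss}) is never less than $2^{-N/2}$. One of $2^{N-n}$ and $2^{-N/2}$ is always at least $2^{-n/3}$.

Our main result, Theorem \ref{thm:main}, gives explicit functions with
$$\Cor_2(f)\leq 2^{-0.3347n}$$
for all large $n$. This settles whether an explicit function can beat the exponent $1/3$. The margin is small, and we do not reach the optimal exponent $1/2$.

The method comes from the study of $x^{2^{2k}+2^k+1}$ by Bracken and Leander \cite{BL}, which builds on Dobbertin \cite{Dob}. They bring the function into generalized Maiorana--McFarland form and sum exactly over one block of variables. This leaves a sum over a fibre of a quadratic map $\pi$. They then show that either the fibre is small or the signs on it cancel. We apply the same dichotomy after an arbitrary quadratic function has been added. To control the ranks that then appear, we treat Frobenius conjugates as separate unknowns, as in their proof of differential uniformity.

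\section{Second Order Nonlinearity of $\Tr(\lambda x^{2^{2k}+2^k+1})$}

We begin with the power mapping of \cite{BL}. For $n=3k$ and $n=4k$, the bounds of Singh and of Sun and Wu are $2^{n-1}-O(2^{5n/6})$ and $2^{n-1}-O(2^{7n/8})$ respectively (see \cite[Table 1]{Gao}). We find the exact values by reducing to $\Tr(xyz)$. The value for $\Tr(xyz)$ is a case of the result in \cite{KL}. We prove it here because we need Inequality (\ref{eqn:budget}) later.

\begin{thm}\label{thm:power}
Let $f(x)=\Tr(\lambda x^{2^{2k}+2^k+1})$ on $\F{n}$. Suppose that $n=4k$ and $\lambda\neq0$, or that $n=3k$ and $\Tr^{3k}_k(\lambda)\neq0$. Then
$$\NL_2(f)=2^{n-1}(1-2^{-k})^2.$$
\end{thm}
\begin{proof}
Write $x=\sum x_ie_i$ in a basis over $K$. Then $\Tr^n_k(\lambda x^{q^2+q+1})$ is a cubic form in the $x_i$ over $K$. The monomials $x_i^3$ and $x_i^2x_j$ contribute quadratic Boolean functions to $f$. For distinct $i,j,l$, the coefficient of $x_ix_jx_l$ is $\Omega(e_i,e_j,e_l)$, where
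$$\Omega(a,b,c)=\Tr^n_k\left(\lambda\det\begin{pmatrix}a&b&c\\a^q&b^q&c^q\\a^{q^2}&b^{q^2}&c^{q^2}\end{pmatrix}\right).$$
This is an alternating trilinear form over $K$.

If $n=3k$, the determinant takes a value in $K^*$ on a basis, so $\Omega\neq0$. If $n=4k$, the monomial $ab^qc^{q^2}$ has coefficient $\lambda$ in the reduced polynomial of $\Omega$, so again $\Omega\neq0$. An alternating trilinear form in dimension four has a non-zero vector in its radical, and in that case we take such a vector as $e_4$. In both cases we can arrange that $\Omega(e_1,e_2,e_3)=1$. Thus $f$ differs from $\Tr(x_1x_2x_3)$ by a quadratic function. It remains to show that $\Tr(xyz)$ on $K^3$ has correlation $(2q-1)/q^2$ with degree two.

For any $b$, the $bk$ conjugates $v_j^{2^l}$, with $1\leq j\leq b$ and $0\leq l<k$, form a $K$-basis of the additive maps $K^b\rightarrow K$. Let $\tilde v$ be the column of these conjugates, grouped by $l$. Every $\mathbb{F}_2$-bilinear form $B$ on $K^b$ can therefore be written as
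\begin{equation}\label{eqn:conj}
B(v,v')=\tilde v^{\,T}C\,\tilde v',
\end{equation}
where $C$ is a matrix over $K$. It is congruent over $K$ to a Gram matrix of $B$, so it has the same rank as $B$.

Now let $b=2$ and let $B$ be alternating. Let $d(x)$ be the dimension of the radical of $B+\Tr(x(yz'+y'z))$. This number is even, and it is the corank of $A(x)$, where
$$A(X)=C+\diag(XJ,X^2J,\ldots,X^{2^{k-1}}J),\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The polynomial $\det A(X)$ is monic of degree $2(q-1)$.

We have $A(x+Y)=A(x)+\diag(Y^{2^l}J)$, and we expand its determinant by linearity in the rows. A non-zero term takes at least $d(x)$ rows from the second summand. It is therefore divisible by $Y$ to the power
$$2(1+2+\cdots+2^{d(x)/2-1})=2(2^{d(x)/2}-1).$$
Counting the roots of $\det A(X)$ with multiplicity gives
\begin{equation}\label{eqn:budget}
\sum_{x\in K}2^{d(x)/2}\leq 2q-1.
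\end{equation}

Let $P(x,y,z)$ be quadratic. For fixed $x$, its polar form in $(y,z)$ is a form $B$ that does not depend on $x$. By (\ref{eqn:gauss}) and (\ref{eqn:budget}),
$$\Big|\sum_{x,y,z}(-1)^{\Tr(xyz)+P(x,y,z)}\Big|\leq\sum_x q\,2^{d(x)/2}\leq q(2q-1).$$
Equality holds for $P=0$, since $xy=0$ has $2q-1$ solutions.
\end{proof}

\section{Higher Order Nonlinearity of $\Tr(x^{2^{r-1}-1}yz)$}

Our main construction needs a function that has small correlation with quartics. We obtain one by combining (\ref{eqn:budget}) with the usual squaring argument \cite{Car}, \cite{VW}. The result improves the exponent $n/2^r$ of \cite{Car}, \cite{Gao} by a factor of $4/3$.

\begin{thm}\label{thm:higher}
Let $r\geq2$ and $n=3k$, and let $g_r(x,y,z)=\Tr(x^{2^{r-1}-1}yz)$ on $K^3$. Then
$$\Cor_r(g_r)\leq 5\cdot2^{-\frac43\cdot\frac{n}{2^r}}.$$
\end{thm}
\begin{proof}
Put $s=r-2$ and let $\deg P\leq r$. Write $D_hF(w)=F(w+h)+F(w)$, and write $\mathbb{E}$ for an average. Applying the Cauchy--Schwarz inequality $s$ times gives
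\begin{equation}\label{eqn:cs}
\big|\mathbb{E}_w(-1)^{(g_r+P)(w)}\big|^{2^s}\leq
\mathbb{E}_{h_1,\ldots,h_s}\big|\mathbb{E}_w(-1)^{D_{h_1}\cdots D_{h_s}(g_r+P)(w)}\big|.
\end{equation}
Fix the $h_i\in K^3$ and let $a_i$ be the first coordinate of $h_i$. The $s$-th derivative of $P$ is quadratic. For fixed $x$, the $s$-th derivative of $g_r$ is $\Tr(\Phi(x)yz)$ plus an affine function of $(y,z)$, where
$$\Phi(X)=\sum_{\epsilon\in\mathbb{F}_2^s}\Big(X+\sum_i\epsilon_ia_i\Big)^{2^{s+1}-1}.$$
The coefficient of $X^{2^s}$ in $\Phi$ is
$$\sum_{\epsilon\in\mathbb{F}_2^s}\ \prod_{l=0}^{s-1}\Big(\sum_i\epsilon_ia_i^{2^l}\Big)=\det\big(a_i^{2^l}\big),$$
because only the terms containing every $\epsilon_i$ survive the summation.

Suppose that the $a_i$ are linearly independent over $\mathbb{F}_2$. Then this Moore determinant is non-zero, so $\Phi$ takes each value fewer than $2^{s+1}$ times. Define $d(\cdot)$ as in Section 2, using the polar form in $(y,z)$ of the derivative of $P$. By (\ref{eqn:gauss}) and (\ref{eqn:budget}), the inner average in (\ref{eqn:cs}) has absolute value at most
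$$q^{-2}\sum_x2^{d(\Phi(x))/2}\leq 2^{s+2}/q.$$
The $a_i$ are dependent with probability at most $2^s/q$. Hence the right side of (\ref{eqn:cs}) is at most $5\cdot2^s/q$. The theorem follows on taking $2^s$-th roots, as $(5\cdot2^s)^{1/2^s}\leq5$.
\end{proof}

\section{Ranks of Perturbations of $\Tr(y^TT(x)z)$}

In $\Tr(xyz)$ the parameter $x$ has half as many bits as $(y,z)$. We need a substitute for (\ref{eqn:budget}) in which $x$ is shorter. We use a matrix with Reed--Solomon words on its diagonals, a device due to Roth \cite{Roth}. Bounding rank defects by the multiplicities of zeros of a determinant is familiar from the subspace designs of Guruswami and Kopparty \cite{GK}. Here we count in many variables, and the multiplicities come from the Frobenius map.

Let $2k<p\leq 2^k$ and choose distinct $\theta_1,\ldots,\theta_p\in K$. For $X=(X_{ij})_{0\leq i,j<k}$, let $T(X)$ be the $p\times p$ matrix with entries
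$$T(X)_{h,h+i}=\sum_{j=0}^{k-1}X_{ij}\theta_h^{\,j}\qquad(0\leq i<k,\quad 1\leq h\leq p-i)$$
and zeros elsewhere. The space $V=K^p\times K^p$ has dimension $N=2pk$ over $\mathbb{F}_2$. For $x\in K^{k^2}$, let $B_x$ be the polar form of the function $(y,z)\mapsto\Tr(y^TT(x)z)$ on $V$.

\begin{thm}\label{thm:rank}
Let $B$ be any alternating $\mathbb{F}_2$-bilinear form on $V$, and let $d(x)$ be the dimension of the radical of $B+B_x$.
\begin{enumerate}
\item[(i)] At most one $x$ has $d(x)>N/2+2k^2$.
\item[(ii)] For $0\leq d\leq N$, the proportion of $x\in K^{k^2}$ with $d(x)\geq d$ is at most
$$(4p)^{k^2}\,2^{-\frac{k^2}{2p}(d-4k^2)}.$$
\end{enumerate}
\end{thm}
\begin{proof}
Let $\overline K$ be the algebraic closure of $K$ and take a non-zero $x\in\overline K^{k^2}$. Let $i$ be the least index for which some $x_{ij}\neq0$. At most $k-1$ of the $p-i$ entries $T(x)_{h,h+i}$ vanish. Each of the others is the first non-zero entry of its row, and they lie in distinct columns. Thus $T(x)$ has rank at least $p-2k$. It follows that
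$$M(X)=\begin{pmatrix}0&T(X)\\T(X)^T&0\end{pmatrix}$$
has rank at least $2p-4k$ at every non-zero point over $\overline K$.

Let $M^{[l]}$ be obtained by raising every entry of $M$ to the power $2^l$. At each point it has the same rank as $M$. By (\ref{eqn:conj}) there is a constant matrix $C$ such that $d(x)$ is the corank of $A(x)$, where
$$A(X)=C+\diag\big(M(X)^{[0]},\ldots,M(X)^{[k-1]}\big).$$

Taking $C=0$ shows that, for $x\neq0$, the radical of $B_x$ has dimension at most $4k^2$. If $x\neq x'$, the radicals of $B+B_x$ and $B+B_{x'}$ intersect inside the radical of $B_{x+x'}$. Therefore $d(x)+d(x')\leq N+4k^2$, which proves (i).

For (ii), put $\rho=N-4k^2$ and let $I\subseteq\overline K[X]$ be the ideal generated by the $\rho\times\rho$ minors of $A(X)$. We first show that $I$ has finitely many zeros. Make the rows of the $l$-th block homogeneous of degree $2^l$, by multiplying the corresponding rows of $C$ by $Z^{2^l}$ for a new variable $Z$. The minors then define a projective variety. At a point with $Z=0$ the matrix is block diagonal, of rank at least $k(2p-4k)=\rho$. So the variety misses the hyperplane $Z=0$, and hence it is finite.

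Each minor has degree at most $2p(1+2+\cdots+2^{k-1})<2pq$. Since the zero set of $I$ is finite, $k^2$ general linear combinations of the minors also have finitely many common zeros. B\'ezout's inequality \cite[\S12.3]{Ful} says that if $a$ polynomials of degree at most $D$ in $a$ variables have finitely many common zeros, then their ideal has codimension at most $D^a$. Consequently
\begin{equation}\label{eqn:bezout}
\dim_{\overline K}\overline K[X]/I\leq(2pq)^{k^2}.
\end{equation}

We may assume $d>4k^2$, as (ii) is trivial otherwise. Let $e\geq0$ be the largest integer with $2pe<d-4k^2$, and note that $e<k$. Suppose that $d(x)\geq d$, and let $J_x$ be the ideal generated by all the $(X_{ij}-x_{ij})^{2^e}$. For $l\geq e$, the entries of
$$M(X)^{[l]}-M(x)^{[l]}=M(X-x)^{[l]}$$
lie in $J_x$. So, modulo $J_x$, the matrix $A(X)$ agrees with the constant matrix $A(x)$ outside its first $2pe$ rows.

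Any $\rho$ rows include at least $\rho-2pe>N-d$ of these constant rows. They are linearly dependent over $K$, since $A(x)$ has rank at most $N-d$. Thus every $\rho\times\rho$ minor vanishes modulo $J_x$, that is, $I\subseteq J_x$.

The ideals $J_x$ are pairwise comaximal, and each has codimension $2^{ek^2}$. By the Chinese remainder theorem and (\ref{eqn:bezout}), the number of $x$ with $d(x)\geq d$ is at most $(2pq)^{k^2}2^{-ek^2}$. Dividing by $q^{k^2}$ and using $e\geq(d-4k^2)/(2p)-1$ gives (ii).
\end{proof}

\section{Second Order Nonlinearity of $\Tr(y^TT(x)z)+v\cdot\pi(u)+g(u)$}

We can now define the main function. Let $k\geq5$ and put
$$p=\lceil 71k^2/61\rceil,\qquad N=2pk,\qquad t=3\lfloor N/36\rfloor,\qquad L=\F{t}.$$
Then $2k<p\leq2^k$ and $0\leq N-12t<36$. Using bases over $\mathbb{F}_2$, we identify $V$ with $\mathbb{F}_2^N$, and $L^{12}$ with the subspace of $\mathbb{F}_2^N$ spanned by the first $12t$ unit vectors. Define the quadratic map
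$$\pi:L\rightarrow L^{12}\subseteq\mathbb{F}_2^N,\qquad \pi(u)=\big(u^{2+1},u^{2^2+1},\ldots,u^{2^{12}+1}\big).$$
We also identify $u\in L$ linearly with $(u_1,u_2,u_3)\in(\F{t/3})^3$ and put $g(u)=\Tr(u_1^7u_2u_3)$. For $x\in K^{k^2}$, $v=(y,z)\in V$ and $u\in L$, let
$$f(x,v,u)=\Tr(y^TT(x)z)+v\cdot\pi(u)+g(u).$$
This is a polynomial of degree five in $k^3+N+t$ Boolean variables.

For large $n$, take the largest $k$ with $k^3+N+t\leq n$ and regard $f$ as a function $f_n$ of $n$ variables. The fields can be constructed in deterministic polynomial time \cite{Sho}, so the family $(f_n)$ is explicit.

\begin{thm}\label{thm:main}
We have
$$\Cor_2(f_n)\leq2^{-\left(\frac{863}{2578}-o(1)\right)n}.$$
In particular, $\NL_2(f_n)\geq2^{n-1}-2^{0.6653n}$ for all sufficiently large $n$.
\end{thm}
\begin{proof}
All implied constants below are absolute. Any quadratic function of $(x,v,u)$ can be written as
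$$P=P_0(v)+v\cdot(\Lambda u+\Lambda'x)+P_1(x,u),$$
where $P_0,P_1$ are quadratic and $\Lambda,\Lambda'$ are $\mathbb{F}_2$-linear. We must bound the average over $x$ of
$$\sigma(x)=2^{-N-t}\sum_{v,u}(-1)^{f(x,v,u)+P(x,v,u)}.$$

Fix $x$ and put $Q(v)=P_0(v)+\Tr(y^TT(x)z)+v\cdot\Lambda'x$. Its polar form is $B+B_x$, where $B$ is the polar form of $P_0$. Let $d=d(x)$ be the dimension of the radical, and let $S$ and $Q^*$ be as in (\ref{eqn:gauss}). Summing over $v$ gives $\sigma(x)=2^{(d-N)/2}\,\tau$, where
$$\tau=2^{-t}\sum_{u\in U}(-1)^{g(u)+P_1(x,u)+Q^*(\pi(u)+\Lambda u)}$$
and
$$U=\{u\in L:\pi(u)+\Lambda u\in S\}.$$
We estimate $\tau$ in three ways. The first two use the identity
\begin{equation}\label{eqn:ind}
1_U(u)=2^{-d}\sum_{\ell}(-1)^{\ell(\pi(u)+\Lambda u)},
\end{equation}
in which $\ell$ runs over the $2^d$ affine functions on $\mathbb{F}_2^N$ that vanish on $S$.

First we use cancellation of signs. The function $Q^*(\pi(u)+\Lambda u)$ has degree at most four, and the exponents in (\ref{eqn:ind}) are quadratic. So $|\tau|\leq\Cor_4(g)$, and Theorem \ref{thm:higher} with $r=4$ gives
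\begin{equation}\label{eqn:first}
|\tau|\leq5\cdot2^{-t/12}.
\end{equation}

Next we bound $|U|$ by summing (\ref{eqn:ind}) over $u$. The functions $\ell$ have distinct linear parts, so at most $2^{36}$ of them are constant on $L^{12}$. For any other $\ell$, the exponent is an affine function of $u$ plus $\Tr(\sum_{i=1}^{12}c_iu^{2^i+1})$, with the $c_i\in L$ not all zero. The radical of its polar form consists of roots of the non-zero polynomial
$$\sum_{i=1}^{12}\Big(c_i^{2^{12}}Y^{2^{12+i}}+(c_iY)^{2^{12-i}}\Big),$$
so it has dimension at most $24$. By (\ref{eqn:gauss}), the sum over $u$ then has absolute value at most $2^{t/2+12}$. Therefore
\begin{equation}\label{eqn:second}
|\tau|\leq2^{-t}|U|=O(2^{-d}+2^{-t/2}).
\end{equation}

For large $d$ we need a better bound on $|U|$. It expresses that the graph of $\pi$ meets small affine subspaces in few points, a weak form of the evasiveness studied in \cite{PR}. Assume that $U$ is not empty. Then
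$$W=\{(u,\omega)\in L\times L^{12}:\omega+\Lambda u\in S\}$$
is a coset of an $\mathbb{F}_2$-subspace $W_0$ of dimension $D\leq t+N-d$. The additive maps $W_0\rightarrow L$ form an $L$-space of dimension $D$. Consider the $2^l$-th powers of the $13$ coordinates of $L\times L^{12}$, for $0\leq l\leq\lfloor D/13\rfloor$. These are more than $D$ additive maps. Hence a non-trivial $L$-linear combination of them vanishes on $W_0$, and so is constant on $W$.

We substitute $(u,\pi(u))$ into this combination. The exponents $2^l$ and $2^l(2^i+1)$ are distinct positive integers. We therefore obtain a non-constant polynomial in $u$, of degree at most $(2^{12}+1)2^{D/13}$, which takes a single value on $U$. Thus $|U|\leq(2^{12}+1)2^{D/13}$. As $D<13t+36-d$, we get
\begin{equation}\label{eqn:third}
|\tau|\leq2^{-t}|U|=O(2^{-d/13}).
\end{equation}

Put $\xi=d/N$. Since $t=N/12+O(1)$, Estimates (\ref{eqn:first}), (\ref{eqn:second}) and (\ref{eqn:third}) combine to give
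\begin{equation}\label{eqn:sigma}
|\sigma(x)|=O\Big(2^{-\left(\frac{1-\xi}{2}+\psi(\xi)\right)N}\Big),\qquad
\psi(\xi)=\max\Big\{\frac1{144},\ \min\Big(\xi,\frac1{24}\Big),\ \frac{\xi}{13}\Big\}.
\end{equation}
It remains to average over $x$. We have $N=\Theta(k^3)$, and
$$\frac{k^3}{N}=\frac{k^2}{2p}=\frac{61}{142}+o(1)=\frac12-\frac5{71}+o(1).$$
We separate two cases according to the size of $d$.

Suppose first that $d\leq N/2+2k^2$, so that $\xi\leq\frac12+o(1)$. By Theorem \ref{thm:rank}(ii), the proportion of $x$ with $d(x)=d$ is at most $2^{-\frac{61}{142}\xi N+o(N)}$, uniformly in $d$ and $P$. By (\ref{eqn:sigma}), these $x$ contribute at most
$$2^{-\left(\frac12+\psi(\xi)-\frac5{71}\xi-o(1)\right)N}$$
to the average of $|\sigma(x)|$. Now
$$\psi(\xi)-\frac5{71}\xi\ \geq\
\begin{cases}
\frac1{144}-\frac5{71}\cdot\frac1{144}=\frac{11}{1704}&\text{if }\xi\leq\frac1{144},\\[4pt]
\frac{66}{71}\xi\geq\frac{11}{1704}&\text{if }\frac1{144}\leq\xi\leq\frac1{24},\\[4pt]
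\frac1{24}-\frac5{142}-o(1)=\frac{11}{1704}-o(1)&\text{if }\frac1{24}\leq\xi\leq\frac12+o(1).
\end{cases}$$

Suppose next that $d>N/2+2k^2$. By Theorem \ref{thm:rank}(i), this happens for at most one of the $2^{k^3}$ values of $x$. Since $\frac{1-\xi}2+\frac\xi{13}\geq\frac1{13}$, that value contributes at most
$$O(2^{-k^3-N/13})=2^{-\left(\frac12+\frac1{13}-\frac5{71}-o(1)\right)N},$$
and $\frac1{13}-\frac5{71}=\frac6{923}>\frac{11}{1704}$.

There are at most $N+1$ values of $d$, and $\frac12+\frac{11}{1704}=\frac{863}{1704}$. We conclude that
$$\Cor_2(f_n)\leq2^{-\left(\frac{863}{1704}-o(1)\right)N}.$$
Finally, the ratio of consecutive values of $k^3+N+t$ tends to one, so
$$n=\Big(\frac{61}{142}+1+\frac1{12}+o(1)\Big)N=\Big(\frac{2578}{1704}+o(1)\Big)N.$$
This proves the first claim. The second follows from $863/2578>0.3347$.
\end{proof}

Note that the obstruction described in the introduction does not apply to $f$. Fixing $x$ does not make $f$ quadratic. The variables $u$ give cancellation when the radical is small, and they are confined to a small fibre when it is large.

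\section{Concluding Remarks and Open Problems}

We have shown that an explicit function can have correlation exponentially smaller than $2^{-n/3}$ with every quadratic function. The table compares the exponents $c$ in bounds of the form $\Cor_r(f)=O(2^{-cn})$ for small $r$. Random functions achieve every $c<1/2$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
$r$ & {\bf Function} & $c$ & {\bf Ref.}\\
\hline
2 & $\Tr(x^{-1})$ & $1/4$ & \cite{Car}\\
2 & $\Tr(xyz)$ & $1/3$ & \cite{KL}\\
2 & $\Tr(x^{2^{2k}+2^k+1})$, \ $n=3k$ & $1/3$ & Theorem \ref{thm:power}\\
2 & $f_n$ & $0.3347$ & Theorem \ref{thm:main}\\
\hline
3 & $\Tr(x^{-1})$, \ $\Tr(x^{15})$ & $1/8$ & \cite{Car}, \cite{Gao}\\
3 & $\Tr(x^3yz)$ & $1/6$ & Theorem \ref{thm:higher}\\
\hline
4 & $\Tr(x^{-1})$, \ $\Tr(x^{31})$ & $1/16$ & \cite{Car}, \cite{Gao}\\
4 & $\Tr(x^7yz)$ & $1/12$ & Theorem \ref{thm:higher}\\
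\hline
\end{tabular}
\end{center}

Theorem \ref{thm:main} is asymptotic, and we claim no gain from it in the dimensions used in ciphers. Two questions remain.

\begin{open}
Construct explicit functions with $\Cor_2(f)\leq2^{-(1/2-o(1))n}$.
\end{open}

\begin{open}
Construct explicit cubic functions with $\Cor_2(f)\leq 2^{-cn}$ for some $c>1/3$.
\end{open}

\begin{thebibliography}{99}

\bibitem{BL} C. Bracken and G. Leander, A highly nonlinear differentially 4 uniform power mapping that permutes fields of even degree, arXiv:0901.1824 (2009).

\bibitem{Car} C. Carlet, Recursive lower bounds on the nonlinearity profile of Boolean functions and their applications, \emph{IEEE Trans. Inform. Theory} 54 (2008).

\bibitem{CHL} E. Chattopadhyay, P. Hatami, C. H. Lee, S. Lovett, A. Tal and E. Viola, Exponential correlation bounds for polynomials, arXiv:2609.28839 (2026).

\bibitem{Dob} H. Dobbertin, One-to-one highly nonlinear power functions on $GF(2^n)$, \emph{Appl. Algebra Engrg. Comm. Comput.} 9 (1998).

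\bibitem{Ful} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{Gao} J. Gao, H. Kan, Y. Li, J. Xu and Q. Wang, Trace monomial Boolean functions with large high-order nonlinearities, arXiv:2309.11229 (2023).

\bibitem{GK} V. Guruswami and S. Kopparty, Explicit subspace designs, \emph{Combinatorica} 36 (2016).

\bibitem{KL} N. Kolokotronis and K. Limniotis, Maiorana--McFarland functions with high second-order nonlinearity, Cryptology ePrint Archive, Paper 2011/212.

\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}, North-Holland, 1977.

\bibitem{PR} P. Pudl\'ak and V. R\"odl, Pseudorandom sets and explicit constructions of Ramsey graphs, in \emph{Complexity of Computations and Proofs}, Quad. Mat. 13 (2004).

\bibitem{Roth} R. M. Roth, Maximum-rank array codes and their application to crisscross error correction, \emph{IEEE Trans. Inform. Theory} 37 (1991).

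\bibitem{Sho} V. Shoup, New algorithms for finding irreducible polynomials over finite fields, \emph{Math. Comp.} 54 (1990).

\bibitem{VW} E. Viola and A. Wigderson, Norms, XOR lemmas, and lower bounds for polynomials and protocols, \emph{Theory of Computing} 4 (2008).

\end{thebibliography}

\end{document}
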